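\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\thesubsection}{\arabic{subsection}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\ZZ{{\mathcal Z}}
\def\id{{\mathrm{id}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{On the centralizer of ultradifferentiable diffeomorphisms of the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f$ be a \emph{contraction} of $\R_+$, that is, a smooth diffeomorphism with $f(x)<x$ for all $x>0$. Up to inversion, these are all the smooth diffeomorphisms fixing only the origin. By theorems of G.~Szekeres and N.~Kopell \cite{Sz,Ko} (see also \cite{Se}), $f$ is the time-one map of a unique $\CC^1$ vector field $\xi$. This \emph{Szekeres vector field} is smooth on $\R_+^*$, and its flow $(f^t)$ is the $\CC^1$ centralizer of $f$. The $\CC^r$ centralizer is thus identified with the group
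$$\ZZ^r_f=\{t\in\R : f^t \text{ is } \CC^r \text{ on } \R_+\},\qquad \Z\subset\ZZ^r_f\subset\R .$$
F.~Takens \cite{Ta} showed that $\ZZ^\infty_f=\R$ unless $f-\id$ is flat at $0$, and F.~Sergeraert \cite{Se} gave an example with $\ZZ^2_f\ne\R$. H.~Eynard \cite{Ey1} then found a contraction for which the groups $\ZZ^r_f$, $2\le r\le\infty$, are proper, dense and uncountable. She later proved \cite{Ey2,EB} that finitely many irrational numbers lie in some proper group $\ZZ^\infty_f$ exactly when they are not simultaneously Diophantine. In this article, we determine how regular such examples can be, and which times they can have in each regularity.

Regularity beyond $\CC^\infty$ is measured by the Denjoy--Carleman classes. Throughout, $M=(M_k)_{k\ge0}$ is a positive sequence such that $M_0=M_1=1$ and $M_k/k!$ is logarithmically convex. A smooth function $\varphi$ is \emph{of class $\CC^M$} if, on each compact interval, $|D^k\varphi|\le L^{k+1}M_k$ for some $L$ and all $k$. The $\CC^M$ diffeomorphisms form a group, so we get one more centralizer $\ZZ^M_f\subset\ZZ^\infty_f$. The class is \emph{quasianalytic} if it contains no nonzero function that is flat at a point. By the Denjoy--Carleman theorem \cite[\S1.3]{Ho}, this happens exactly when $\sum M_k^{-1/k}=\infty$.

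\begin{theorem}\label{t:exist}
If $\CC^M$ is not quasianalytic, there is a contraction $f$ of class $\CC^M$ on $\R_+$, real-analytic on $\R_+^*$, such that $\ZZ^M_f$ and all the groups $\ZZ^r_f$, $2\le r\le\infty$, are proper uncountable subgroups of $\R$ containing $\Q$. If $\CC^M$ is quasianalytic, no such $f$ exists.
\end{theorem}

In a given class, the dividing line for the times is no longer the one between Diophantine and Liouville numbers. Write $\|t\|$ for the distance from $t$ to $\Z$ and set, for $y\ge1$,
$$T(y)=\sup_{k\ge0}\frac{y^k}{M_k},\qquad \kappa(y)=\max\Bigl\{k\ge1:\frac{M_k}{M_{k-1}}\le y\Bigr\}.$$
In the next two statements, $E$ is an arbitrary subset of $\R$, possibly uncountable.

\begin{theorem}\label{t:smooth}
If $\CC^M$ is not quasianalytic, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Some contraction $f$ of class $\CC^M$ satisfies $E\subset\ZZ^M_f$ and $\ZZ^\infty_f\neq\R$.
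\item[\rm(b)] There are $\eta>0$ and positive integers $q_n$ such that each $t\in E$ satisfies
$$\|q_nt\|\le \frac1{T\bigl(T(nq_n)^\eta\bigr)}\qquad\text{for all large $n$.}$$
\end{itemize}
If \textup{(b)} holds with $\eta=3$, one can require $\ZZ^2_f\ne\R$ in \textup{(a)}.
\end{theorem}

We say that $\CC^M$ is \emph{stable under differentiation} if $M_k\le H^kM_{k-1}$ for some $H$ and all $k\ge1$.

\begin{theorem}\label{t:class}
If $\CC^M$ is not quasianalytic and is stable under differentiation, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Some contraction $f$ of class $\CC^M$ satisfies $E\subset\ZZ^M_f\ne\R$.
\item[\rm(b)] There are positive integers $q_n$ such that each $t\in E$ satisfies $\|q_nt\|\le n^{-\kappa(nq_n)}$ for all large $n$.
\end{itemize}
If they hold, one can require $\ZZ^\infty_f=\R$ in \textup{(a)}.
\end{theorem}

For the Gevrey classes $G^s$, given by $M_k=k!^s$ with $s>1$, one threshold is exponential and the other is doubly exponential.

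\begin{corollary}
Let $\alpha$ be irrational, and consider the contractions $f$ such that $f$ and $f^\alpha$ are of class $G^s$. They all have a flow made of $G^s$ maps if and only if
$$\log\frac1{\|q\alpha\|}=O(q^{1/s}).$$
They all have a flow made of smooth maps if and only if
$$\log\log\frac3{\|q\alpha\|}=O(q^{1/s}).$$
When the last condition fails, one of them has a flow map which is not $\CC^2$.
\end{corollary}

These results come from two propositions. The first one produces the examples.

\begin{proposition}\label{p:field}
Assume that $\CC^M$ is not quasianalytic. There is a sequence $a_n\ge4$, tending to infinity and depending only on $M$, with the following property. For any integers $q_n\ge1$ and real numbers $\lambda_n\ge e$, there is a contraction $f$ of class $\CC^M$, whose Szekeres vector field is real-analytic on $\R_+^*$, such that\textup:
\begin{itemize}
\item[\rm(i)] $t\in\ZZ^M_f$ whenever $\|q_nt\|\le T(a_nq_n)/T(a_n\lambda_n^2q_n)$ for all large $n$\textup;
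\item[\rm(ii)] $\ZZ^r_f\ne\R$ for each integer $r\ge2$ such that $\lambda_n^{r-1}/T(a_nq_n)\to\infty$\textup;
\item[\rm(iii)] $\ZZ^M_f\ne\ZZ^\infty_f=\R$ if $\CC^M$ is stable under differentiation and $\lambda_n=a_n^4$.
\end{itemize}
\end{proposition}

The second one shows that they are arithmetically optimal.

\begin{proposition}\label{p:rigid}
Assume that $\CC^M$ is not quasianalytic. Let $f$ be a contraction, let $A,L\ge1$, and let $E\subset[0,1]$ be a set containing $1$. Suppose that, for $t\in E$, the maps $f^{\pm t}$ are of class $\CC^M$ and satisfy $|D^kf^{\pm t}|\le L^{k+1}M_k$ on $[0,1]$ for all $k$. Suppose also that for each integer $q\ge1$ there is $t\in E$ with $\|qt\|\ge\vartheta(q)$.
\begin{itemize}
\item[\rm(i)] If $\vartheta(q)=1/T\bigl(T(Aq)^{1/(8r)}\bigr)$, then $\ZZ^r_f=\R$.
\item[\rm(ii)] If $\vartheta(q)=A^{-\kappa(Aq)}$ and $\CC^M$ is stable under differentiation, then $\ZZ^M_f=\R$.
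\end{itemize}
\end{proposition}

Any finite family of smooth maps lies in some non-quasianalytic class, and $T$ grows faster than every power. So Theorem~\ref{t:smooth} contains, for contractions, the Diophantine rigidity theorem of \cite{EB}, with a different proof. (The theorem of \cite{EB} also covers flows with other fixed sets.) The first condition in the corollary is of the same type as the one that A.~Bounemoura \cite{Bo} showed to be optimal for the local linearization of Gevrey vector fields on tori. Our theorems say exactly which sets are contained in a proper centralizer of class $\CC^M$. We do not decide which subgroups of $\R$ are equal to one.

\section*{Proof of the first proposition}

\subsection{Overview}

The mechanism is Sergeraert's \cite{Se}: a small wave, periodic in the time coordinate of a vector field, acquires large derivatives when it passes from a fast region to a slow one. As in \cite{Ey1,Ey2}, the $n$-th wave has period $1/q_n$, so that times close to $\frac1{q_n}\Z$ hardly see it.

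Three changes give sharp bounds in every class. The waves are sinusoidal. Each of them is switched on and off inside its own block, so they do not interact and no sequence of conjugations is needed. Finally, the slow regions are obtained by convolution with an analytic kernel, which lets us control both the initial vector field and its reciprocal.

\subsection{Notations and toolbox}

From now on $\CC^M$ is not quasianalytic, unless otherwise stated. We identify vector fields with functions. Put
$$\nu_k=(M_k/k!)^{1/k},\qquad \mu_k=(M_k/k!)^{1/(k-1)},\qquad \rho_k=M_k/M_{k-1}.$$
By convexity, these sequences are nondecreasing, $1\le\nu_k\le\mu_k$, $\rho_k\ge k\nu_k$, and $\binom kjM_jM_{k-j}\le M_k$. The sequence $y^k/M_k$ is nondecreasing for $k\le\kappa(y)$ and decreasing afterwards. Hence, for $y,z\ge1$,
\begin{equation}\label{e:T}
T(y)=\frac{y^{\kappa(y)}}{M_{\kappa(y)}}\ge y\ge\kappa(y),\qquad z^{\kappa(y)}\le\frac{T(yz)}{T(y)}\le z^{\kappa(yz)},\qquad T(y)T(z)\le T(yz).
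\end{equation}
(For the last inequality, assume $z\le y$ and use $T(z)\le z^{\kappa(y)}$.) Since $M_k^{1/k}\le k\nu_k$, the series $\sum 1/(j\nu_j)$ converges. Summing over $\sqrt k\le j\le k$, and then using $\rho_k\ge k\nu_k$, we get
\begin{equation}\label{e:nqa}
\nu_k/\log k\to\infty,\qquad \kappa(y)=o(y).
\end{equation}
If $\CC^M$ is stable under differentiation, then $y<\rho_{\kappa(y)+1}$ gives
\begin{equation}\label{e:dc}
y\le H^{2\kappa(y)}.
\end{equation}

For a smooth germ $g$ at $x$ with $Dg(x)\ne0$, we set $N_1(g,x)=0$ and
$$N_K(g,x)=\max_{2\le j\le K}\left|\frac{D^jg(x)}{j!\,Dg(x)}\right|^{1/(j-1)}\qquad(K\ge2).$$
A diffeomorphism $g$ is of class $\CC^M$ if and only if $N_K(g,x)=O(\mu_K)$, locally uniformly in $x$. The next lemma is an instance of Cauchy's method of majorants. Its constants do not depend on $K$.

\begin{lemma}\label{l:jets}
\textup{(a)} Let $k\ge1$, $G_0=\id$, $G_i=g_i\circ\dots\circ g_1$ and $x_i=G_i(x)$. If $D^jg_i(x_{i-1})=0$ for all $i$ and $2\le j\le k$ \textup(a void condition for $k=1$\textup), then
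$$N_K(G_\ell,x)\le8\Bigl(\sum_{i=1}^\ell b_i^k\Bigr)^{1/k},\qquad\text{where } b_i=N_K(g_i,x_{i-1})\,|DG_{i-1}(x)|.$$

\textup{(b)} $N_K(g^{-1},g(x))\le6N_K(g,x)/|Dg(x)|$.

\textup{(c)} Let $g$ be the time-$t$ map of a smooth vector field $\zeta$, with $0\le t\le2$. Suppose that $|D\zeta|\le L$ and $|D^j\zeta|\le j!\,b^{j-1}$ for $2\le j\le K$, along the trajectory from $x$ to $g(x)$. Then $N_K(g,x)\le Cb$, where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
Note first that if a series $z+\sum_{j\ge2}c_jz^j$ with $c_j\ge0$ takes a value at most $2z_0$ at some $z_0>0$, then $c_j\le z_0^{1-j}$.

(a) Use the affine chart $z\mapsto x_i+DG_i(x)z$ at $x_i$. Up to order $K$, the Taylor series of $g_i$ is then dominated by that of $z\bigl(1+(b_iz)^k/(1-b_iz)\bigr)$. Let $S=(\sum b_i^k)^{1/k}$ and $z_0=1/(8S)$. On $[0,2z_0]$, the $i$-th majorant multiplies $z$ by at most $\exp\bigl(\frac13(b_i/S)^k\bigr)$. So the successive images of $z_0$ remain below $e^{1/3}z_0<2z_0$.

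(b) Let $b=N_K(g,x)$. After the same normalization, the inverse series is dominated up to order $K$ by the solution of $W=z+bW^2/(1-bW)$, which is obtained by iteration from $W=0$. At $z_0=1/(6b)$, all the iterates are at most $2z_0$.

(c) We may assume $L\ge1$. Up to order $K$, the series of $g(x+z)-g(x)$ is dominated by that of the time-$2$ map of $\dot z=Lz/(1-bz)$. This map sends the disc of radius $e^{-4L}/(2b)$ into the disc of radius $1/(2b)$. Conclude by Cauchy's inequalities and $Dg(x)\ge e^{-2L}$.
\end{proof}

We also use the Beurling class $\CC^{(M)}$. It consists of the functions such that, on each compact interval, $|D^k\varphi|\le C_\eps\eps^kM_k$ for every $\eps>0$. It contains the analytic functions and cutoff functions, and it is stable under products, primitives and composition (see \cite[\S1.3]{Ho} and \cite{KMR}). It is stable under inversion by Lemma~\ref{l:jets}(b), since its diffeomorphisms are those with $N_K=o(\mu_K)$ locally uniformly.

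\subsection{The initial vector field}

For $n\ge1$, let $x_n$ be the midpoint of the block $B_n=[2^{-n},2^{1-n}]$ and let $\delta_n=2^{-n}/40$. We locate points of $B_n$ by $s=(x-x_n)/\delta_n\in[-20,20]$, but $D$ always means $d/dx$. We often drop the index $n$. In this proof, $C$ denotes absolute constants, while $C_n\ge1$ denotes constants that may depend on $n$ and $M$, but not on $q_n$ or $\lambda_n$.

Fix $\gamma\colon\R\to[0,1]$ of class $\CC^{(M)}$, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. With $Y=\log\lambda_n\ge1$, define on $B_n$
$$G=\frac Y\pi\int_\R\gamma(s-s')\sech(Ys')\,ds',\qquad p=G+(1-G)\,\gamma(s/2),\qquad\chi=1-\gamma(s/8).$$
The kernel has mass one, and $e^{-|z|}\le\sech z\le2e^{-|z|}$ on $\R$. It follows that
\begin{equation}\label{e:p}
\frac1{\pi\lambda^2}\le p\le1,\qquad p(x_n)\le\frac2\lambda .
\end{equation}
Moreover $p=G$ for $|s|\le2$, $p\ge\frac12$ for $|s|\ge2$, and $p=1$ for $|s|\ge4$. Convolution does not increase the supremum of any derivative, so $p$ satisfies Beurling estimates independent of $\lambda$. In particular $|D^kp|\le C_nM_k$. We claim that, with a larger $C_n$,
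\begin{equation}\label{e:Dp}
|D^kp|\le k!\,p\,\max(C_nY,2\nu_k)^k\qquad(k\ge1).
\end{equation}
For $|s|\ge2$, this follows from $p\ge\frac12$ and the previous bound: the factor $2^k$ absorbs the constant for all but finitely many $k$. For $|s|<2$, Cauchy's inequalities on discs of radius $1$ give $|\sech^{(k)}|\le Ck!\sech$ on $\R$, whence $|D^kG|\le Ck!\,(Y/\delta_n)^kG$.

Given a decreasing sequence $v_n>0$, set $\xi_0(0)=0$, $\xi_0=-v_1$ on $[1,\infty)$, and
$$\xi_0=-\bigl(v_{n+1}+(v_n-v_{n+1})\gamma(s+20)\bigr)\,p\qquad\text{on }B_n.$$
The pieces fit together, and $\xi_0=-v_np$ for $s\ge-18$. We choose $v_n\le\delta_n/16$, independent of the data $q_n,\lambda_n$, and so small that
\begin{equation}\label{e:xi0}
|D^k\xi_0|\le2^{-n}M_k,\quad|D^k(\chi\xi_0)|\le2^{-n}M_k\qquad\text{on }B_n,\text{ for all }k\ge0.
\end{equation}
Thus $\xi_0$ is flat at $0$ and of class $\CC^M$. By Lemma~\ref{l:jets}(c), its flow maps $f_0^t$ are also of class $\CC^M$.

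\subsection{The deformation}

Let $C_n$ be the constant in \eqref{e:Dp}. By \eqref{e:nqa}, there is $K_n\ge1$ such that $2\nu_K\ge C_n\log K$ for $K\ge K_n$. We take
$$a_n=\max\bigl(4n,\ 3C_nK_n,\ 4\pi^2/v_n\bigr).$$
On $B_n$, we put
$$w=\frac1{T(aq)}\le\frac1{aq},\qquad\Lambda=a\lambda^2q,\qquad\tau(x)=\int_{x_n}^x\frac{dx'}{\xi_0(x')},\qquad\theta=2\pi q\tau,$$
and we define
$$\xi=\xi_0+\chi\xi_0\bigl(\sqrt{1+w^2}-1+w\cos\theta\bigr).$$
Outside the blocks, $\xi=\xi_0$. This vector field is of class $\CC^{(M)}$ on $\R_+^*$, where $\frac12\le\xi/\xi_0\le\frac32$. On $B_n$ we have $|D(\xi-\xi_0)|\le2w+2\pi qw$, which tends to $0$. So $\xi$ is a complete $\CC^1$ vector field on $\R_+$, negative on $\R_+^*$. We denote its flow by $f^t$.

\begin{lemma}\label{l:wave}
For all $k\ge0$, one has on $B_n$
\begin{align}
|D^k(\xi-\xi_0)|&\le C^{k+1}M_k&&\text{where }|s|\ge4,\label{e:fast}\\
|D^k(\xi-\xi_0)|&\le C^{k+1}M_k\;w\max_{0\le j\le k}\frac{\Lambda^j}{M_j}&&\text{everywhere.}\label{e:slow}
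\end{align}
\end{lemma}

\begin{proof}
Only the region $|s|\le16$ matters, and there $\xi_0=-vp$. Where $|s|\ge4$, the function $\theta$ is affine with $|D\theta|=2\pi q/v\le aq$, so $w|D^j\cos\theta|\le M_j$. Leibniz' rule and \eqref{e:xi0} give \eqref{e:fast}. In the same way, \eqref{e:slow} follows from
\begin{equation}\label{e:phase}
|D^Ke^{i\theta}|\le(6e)^K\max(M_K,\Lambda^K)\qquad(K\ge1).
\end{equation}
To prove this, define $R$ by $1/R=\max(6\nu_K,\Lambda/K)$. If $C_nY>2\nu_K$, then $K\le K_n\lambda$, so $3C_nYK\le3C_nK_n\lambda^2\le\Lambda$. In all cases, therefore, $1/R\ge3\max(C_nY,2\nu_K)$.

Let $P$ be the Taylor polynomial of degree $K$ of $p$ at a point $x$. By \eqref{e:Dp}, $|P-p(x)|\le p(x)/2$ on the complex disc of centre $x$ and radius $R$. On this disc, define $\tilde\theta$ by $\tilde\theta(x)=\theta(x)$ and $\tilde\theta'=-2\pi q/(vP)$. It has the same $K$-jet at $x$ as $\theta$. By \eqref{e:p}, $|\tilde\theta'|\le4\pi^2q\lambda^2/v\le\Lambda$, so $|\operatorname{Im}\tilde\theta|\le\Lambda R\le K$. Cauchy's inequality now gives $|D^Ke^{i\theta}(x)|\le K!\,e^KR^{-K}$, which implies \eqref{e:phase}.
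\end{proof}

\subsection{The deformed flow}

Where $|s|\le8$, the fields $\xi_0$ and $\xi$ read $1$ and $\sqrt{1+w^2}+w\cos2\pi q\tau$ in the coordinate $\tau$. Since
\begin{equation}\label{e:period}
\int_0^{1/q}\frac{d\tau}{\sqrt{1+w^2}+w\cos2\pi q\tau}=\frac1q,
\end{equation}
their flows agree there at all multiples of the time $1/q$. Note also that $|\xi|\le\delta_n/8$ on $[0,2^{1-n}]$, so $s$ varies by less than $1$ in unit time.

\begin{proof}[Proof of \textup{(i)}]
We may assume $t\in[0,1]$. The map $f^t$ is $\CC^1$ on $\R_+$ and of class $\CC^M$ on $\R_+^*$. It is enough to show that $N_K(f^t,x)\le C\mu_K$ for $x\in B_n$ and $n$ large. Indeed, all the derivatives of $f^t$ are then bounded near $0$, so they extend continuously and satisfy the required estimates.

If $|s|\ge6$ at $x$, then up to time $1$ the trajectory of $x$ avoids the region $|s|<4$ of every block. We conclude by \eqref{e:xi0}, \eqref{e:fast} and Lemma~\ref{l:jets}(c).

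If $|s|<6$, write $t=l/q+t'$ with $0\le l\le q$ and $|t'|=\|qt\|/q$. Near $x$, we have $f^t=f^{t'}\circ f_0^{l/q}$. The hypothesis gives $|t'|\,w\,T(\Lambda)\le1$, so $|D^k(t'\xi)|\le C^{k+1}M_k$ on $B_n$ by \eqref{e:xi0} and \eqref{e:slow}. Apply Lemma~\ref{l:jets}(c) to $\xi_0$ and to $t'\xi$, and then Lemma~\ref{l:jets}(a).
\end{proof}

In particular, $f=f^1$ is a contraction of class $\CC^M$, and $\xi$ is its Szekeres vector field.

\begin{lemma}\label{l:lower}
There is $t\in[0,1]$ such that, for infinitely many $n$ and all integers $r$ with $2\le r\le q_n\sqrt{\lambda_n}$,
$$\sup_{B_n}|D^r(f^t-f_0^t)|\ge\frac{(q_n\lambda_n)^{r-1}}{60^r\,T(a_nq_n)}.$$
\end{lemma}

\begin{proof}
The sets $\{t\in[0,1]:\|q_nt\|\ge\frac14\}$ have measure $\frac12$, so some $t$ belongs to infinitely many of them. Fix one of the corresponding indices $n$, large enough.

Let $u=|\xi_0(x_n)|\le2v/\lambda\le1/\lambda$. For $|s|\le2$, the derivative of $1/\xi_0$ with respect to $\tau$ has modulus $|DG|/G\le Y/\delta\le\sqrt\lambda/\delta$. As long as $|s|\le2$ and $|\tau|\le4\sqrt\lambda$, the function $1/|\xi_0|$ thus differs from $1/u$ by at most $4\lambda/\delta\le1/(2u)$, and $|x-x_n|\le8u\sqrt\lambda\le\delta$. Consequently
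\begin{equation}\label{e:speed}
|s|\le1\quad\text{and}\quad u/2\le|\xi_0|\le2u\qquad\text{whenever }|\tau|\le4\sqrt\lambda .
\end{equation}

In the coordinate $\tau$, write $f^t$ as $\tau\mapsto\tau+t+d(\tau)$. By \eqref{e:period}, the time function $\Theta$ of $\xi$ is such that $\Theta-\id$ has period $1/q$, and
$$\Theta(\tau)=\tau-\frac w{2\pi q}\sin2\pi q\tau+O(w^2/q)$$
with an absolute constant. The relation $\Theta(\tau+t+d(\tau))=\Theta(\tau)+t$ gives first $d=O(w/q)$, and then
$$d(\tau)=\frac w{\pi q}\bigl(\sin(\pi qt)\cos(2\pi q\tau+\pi qt)+O(w)\bigr).$$
Here $|\sin\pi qt|\ge1/\sqrt2$ and $w$ is small. So in each period, $d$ vanishes somewhere and $|d|\ge w/(5q)$ somewhere.

Let $J$ be the interval of points $x$ with $0\le\tau(x)\le r/q$. By \eqref{e:speed}, its length is at most $2ur/q$. The function $\varphi=f^t-f_0^t$ has $r$ distinct zeros in $J$, and $\sup_J|\varphi|\ge uw/(10q)$. By Rolle's theorem, $\sup_J|\varphi|\le|J|^r\sup_J|D^r\varphi|/r!$. Hence $\sup_J|D^r\varphi|\ge\frac1{10}(2e)^{-r}w\,(q/u)^{r-1}$, and the lemma follows.
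\end{proof}

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}]
In case (ii), we have $\lambda_n\to\infty$, and Lemma~\ref{l:lower} shows that $D^rf^t$ is unbounded near $0$.

In case (iii), $\Lambda=a^9q$. For each fixed $k$, the quantity $w\Lambda^k\le(aq)^{9k}/T(aq)$ tends to $0$, so $\xi$ is smooth by \eqref{e:slow}. Now apply Lemma~\ref{l:lower} with $r=\kappa(a^2q)\le q\sqrt\lambda$. We have $T(aq)\le T(a^2q)=(a^2q)^r/M_r$, and $a^4q\le H^{4r}$ by \eqref{e:dc}. The lower bound is therefore at least $\bigl(a_n^2/(60H^4)\bigr)^rM_r$. Since $a_n\to\infty$, the map $f^t$ is not of class $\CC^M$.
\end{proof}

\subsection{Analyticity away from the origin}

Conjugation by a $\CC^M$ diffeomorphism changes none of the groups $\ZZ^M_f$ and $\ZZ^r_f$. The next lemma, an adaptation of Whitney's approximation argument \cite{Wh}, therefore ends the proof of Proposition~\ref{p:field}.

\begin{lemma}
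There is a $\CC^M$ diffeomorphism $h$ of $\R_+$ such that $h_*\xi$ is real-analytic on $\R_+^*$.
\end{lemma}

\begin{proof}
The map $\psi(t)=f^t(1)$ is the inverse of a primitive of $1/\xi$, so it is a $\CC^{(M)}$ diffeomorphism from $\R$ to $\R_+^*$. For $\varphi\in\CC^{(M)}(\R)$, let $|\varphi|_n$ be the supremum of $|D^k(\varphi\circ\psi^{-1})|/M_k$ over $\psi([-n,n])$ and $k\ge0$. These are continuous seminorms on $\CC^{(M)}(\R)$.

If $\varphi$ has compact support, its convolutions with Gaussians of small variance are entire. They converge to $\varphi$ in $\CC^{(M)}(\R)$, because each derivative converges and the Beurling bounds are uniform. If the support lies in $\{|t|\ge n-2\}$, they also tend to $0$ uniformly on $U_n=\{|\operatorname{Re}z|+|\operatorname{Im}z|\le n-3\}$.

Choose compactly supported functions $\chi_n\in\CC^{(M)}(\R)$, equal to $1$ near $J_n=\{n-1\le|t|\le n\}$ and supported in $\{|t|\ge n-2\}$. Inductively, put $\varphi_n=\chi_n(\psi-\sum_{m<n}g_m)$, and let $g_n$ be a Gaussian convolution of $\varphi_n$ such that
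$$|g_n-\varphi_n|_n+|\chi_{n+1}(g_n-\varphi_n)|_n\le2^{-n-3},\qquad|g_n|\le2^{-n}\text{ on }U_n.$$
Then $\tilde\psi=\sum g_n$ is entire, and on $J_n$
$$\tilde\psi-\psi=\sum_{m\ge n}(g_m-\varphi_m)-\chi_{n+1}(g_n-\varphi_n).$$
So $h=\tilde\psi\circ\psi^{-1}$ satisfies $|D^k(h-\id)|\le2^{-n-2}M_k$ on $\psi(J_n)$, for all $k\ge0$. It therefore extends to a $\CC^M$ diffeomorphism of $\R_+$, and $h_*\xi=\tilde\psi_*\partial_t$ is analytic on $\R_+^*$.
\end{proof}

\section*{Proof of the second proposition}

\subsection{Overview}

Even when $\xi$ is not $\CC^2$, the trajectories $t\mapsto f^t(x)$ are of class $\CC^M$ uniformly in $x$; this is in the spirit of Sergeraert's estimates \cite{Se}. So $\xi(x)$ can be recovered very accurately by polynomial interpolation from a few values $f^t(x)$. Vector fields built in this way were introduced, for the averaging of near-identity maps, by V.~Gelfreich and A.~Vieiro \cite{GV}. We take as nodes short sums of elements of $\pm E$, at which $f^t$ has controlled derivatives in $x$. As in the work of Herman and Yoccoz on the circle (see \cite{Yo}) and in \cite{EB}, a convexity inequality then converts accuracy into regularity.

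Let $I=[0,1]$ and $|\varphi|_I=\sup_I|\varphi|$. The inequality we use is Gorny's \cite{Go}: if $|\varphi|_I\le a$, $|D^K\varphi|_I\le b$ and $K!\,a\le b$, then
\begin{equation}\label{e:gorny}
|D^j\varphi|_I\le(30K/j)^j\,a^{1-j/K}\,b^{j/K}\qquad(1\le j\le K).
\end{equation}
(On a subinterval of length $h=(K!a/b)^{1/K}$ containing $x$, the Taylor polynomial $P$ of degree $K-1$ at $x$ is bounded by $2a$, and Markov's inequality gives $|D^jP|\le2a(2K^2/h)^j/j!$.)

\subsection{Regularity in time}

The hypothesis gives $N_K(f^{\pm t},x)\le L'\mu_K$ for some $L'$, all $t\in E$ and all $x\in I$. Since $f^t=f^{-n}\circ f^t\circ f^n$, it is enough to prove the required regularity of $f^t$ near $0$, for $t\in[0,1]$.

Suppose first that $Df(0)<1$. Then $\sum_iDf^i$ is bounded on $I$, so $N_K(f^n,x)=O(\mu_K)$ uniformly in $n$ and $x\in I$, by Lemma~\ref{l:jets}(a). The maps $f^n/Df(0)^n$ converge in $\CC^1(I)$ to the Koenigs coordinate $h$, which is therefore of class $\CC^M$. Since $h\circ f^t=Df^t(0)\,h$, we get $\ZZ^M_f=\R$.

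We now assume $Df(0)=1$, that is, $D\xi(0)=0$. Let $\eps\in(0,1]$, to be chosen later, and put $\sigma=\eps/(2A)$. Replacing $f(x)$ by $f(cx)/c$ with $c$ small, we may assume that
\begin{equation}\label{e:norm}
|D\xi|_I\le\frac\sigma{100},\qquad N_K(f^{\pm t},x)\le\frac{\sigma\mu_K}{100}\qquad(t\in E,\ x\in I,\ K\ge2).
\end{equation}
In particular, $\frac12\le Df^t\le2$ on $I$ for $0\le t\le2$.

\begin{lemma}\label{l:time}
For $x\in I$, $t\ge0$ and $K\ge1$, one has $|\partial_t^Kf^t(x)|\le\sigma^KM_K$.
\end{lemma}

\begin{proof}
We may assume $x>0$ and, by the group law, $t=0$. The case $K=1$ follows from \eqref{e:norm}. Let $x_i=f^i(x)$. From $\xi\circ f^t=\xi\,Df^t$, we get $x_i-x_{i+1}\ge|\xi(x_i)|/2$, and so
$$\sum_{i\ge0}Df^i(x)=\sum_{i\ge0}\frac{\xi(x_i)}{\xi(x)}\le\frac2{|\xi(x)|}.$$
By Lemma~\ref{l:jets}(a), for all $n$ and all $x\in(0,1]$,
\begin{equation}\label{e:iter}
N_K(f^n,x)\le\frac{16\,\sigma\mu_K}{100\,|\xi(x)|}.
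\end{equation}
Put $\tau_n=(f^n-x_n)/\xi(x_n)$. At $y=f^t(x)$, we have $D\tau_n(y)=Df^t(x_n)/\xi(y)$, which tends to $1/\xi(y)$ locally uniformly. So $\tau_n$ converges on $(0,1]$ to the inverse $\tau$ of $t\mapsto f^t(x)$. By \eqref{e:iter}, all derivatives are locally bounded, so the convergence is $\CC^\infty$ and $\tau$ satisfies \eqref{e:iter} too. Lemma~\ref{l:jets}(b) gives $N_K(\tau^{-1},0)\le\sigma\mu_K$. Thus $|D^K\tau^{-1}(0)|\le|\xi(x)|\sigma^{K-1}M_K\le\sigma^KM_K$.
\end{proof}

\subsection{Short sums of times}

We say that a number has \emph{length at most $\ell$} if it is a sum of at most $\ell$ elements of $\pm E$.

\begin{lemma}\label{l:arith}
For each integer $Q\ge2$, there is a number $\beta_Q$ of length at most $3Q$ with $\vartheta(Q)/Q\le\beta_Q\le1/Q$.
\end{lemma}

\begin{proof}
Start with $F=\{0\}$. As long as there are $x\in F$ and $t\in E$ such that $x+t$ is at distance more than $1/Q$ from $F+\Z$, add $x+t$ to $F$. The process stops with a set of $q\le Q$ points, each of length at most $Q-1$.

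Choose $t\in E$ with $\|qt\|\ge\vartheta(q)\ge\vartheta(Q)$. For each $x\in F$, there is $\pi(x)\in F$ with $\|x+t-\pi(x)\|\le1/Q$. Let $\beta_Q$ be the largest of these $q$ distances. It has length at most $3Q$, because $1\in E$. If $\beta_Q\ge1/(2Q)$, then $\|qt\|\le\frac12\le Q\beta_Q$. Otherwise $\pi$ is injective, hence a permutation of $F$, and summing over $x\in F$ gives again $\|qt\|\le Q\beta_Q$.
\end{proof}

Set $R_k=\sup\{N_k(f^t,x):x\in I,\ 0\le t\le2\}$. Thus $R_1=0$. We will use $R_k$ for $k\ge2$ only once $\xi$ is known to be smooth.

\begin{lemma}\label{l:word}
If $t\in[0,1]$ has length at most $\ell$, then $N_K(f^t,x)\le C\ell^{1/k}\max(R_k,\mu_K)$ for all $x\in I$, $k\ge1$ and $K\ge2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
The terms of the sum can be ordered so that the partial sums $0=t_0,\dots,t_\ell=t$ lie in $[0,2]$. Indeed, use a positive term when the current sum is less than $1$, and a negative term otherwise. When the required sign is exhausted, the sums move monotonically to $t$.

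Let $P_i$ be the Taylor polynomial of degree $k$ of $f^{t_i}$ at $x$. Then $N_K(P_i,x)\le R_k$ and $\frac12\le DP_i(x)\le2$. The germ $h_i=P_i^{-1}\circ f^{t_i-t_{i-1}}\circ P_{i-1}$ has the same $k$-jet at $x$ as the identity. By \eqref{e:norm} and Lemma~\ref{l:jets}(a,b), $N_K(h_i,x)\le C\max(R_k,\mu_K)$. Finally $f^t=P_\ell\circ(h_\ell\circ\dots\circ h_1)$. Apply Lemma~\ref{l:jets}(a) with the exponent $k$ to the bracket, and then with the exponent $1$ to the last composition.
\end{proof}

\subsection{The interpolating vector fields}

For $2\le n\le Q$ and $\beta=\beta_Q$, define on $I$
$$X_{Q,n}=\frac1\beta\sum_{i=1}^{n-1}\frac{(-1)^{i-1}}i\binom{n-1}i\,(f^{i\beta}-\id).$$
The value $X_{Q,n}(x)$ is the derivative at $0$ of the polynomial of degree less than $n$ which interpolates $t\mapsto f^t(x)$ at $0,\beta,\dots,(n-1)\beta$. The error on this derivative is at most $\beta^{n-1}\sup_t|\partial_t^nf^t(x)|/n$. So Lemma~\ref{l:time} gives
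\begin{equation}\label{e:error}
|\xi-X_{Q,n}|_I\le\frac{Q\,\eps^nM_n}{(2AQ)^n}.
\end{equation}
The nodes lie in $[0,1]$ and have length at most $3Q^2$. By Lemmas~\ref{l:arith} and~\ref{l:word}, for $K\ge2$ and $k\ge1$,
\begin{equation}\label{e:cost}
|D^KX_{Q,n}|_I\le\frac{2^nQ}{\vartheta(Q)}\;M_K\,\bigl(CQ^{2/k}\max(1,R_k/\mu_K)\bigr)^K,
\end{equation}
with $C$ absolute. From now on, $Q$ runs over the large powers of $2$. By \eqref{e:nqa}, we may assume $2\le\kappa(AQ)\le\kappa(2AQ)\le Q$.

\subsection{The limit vector field}

\begin{proof}[Proof of \textup{(i)}]
Take $\eps=1$ and $k=1$. Here constants may depend on $A$ and $r$. Put $y=2AQ$, $X_Q=X_{Q,\kappa(y)}$ and $\Delta=X_{2Q}-X_Q$. By \eqref{e:error}, $X_Q\to\xi$ uniformly, and $|\Delta|_I\le3Q/T(y)\le1$ for large $Q$.

By \eqref{e:T}, the first factor in \eqref{e:cost}, for both $X_Q$ and $X_{2Q}$, is at most
$$T(4y)\,T(2Q)\,T\bigl(T(y)^{1/(8r)}\bigr)\le T(z),\qquad\text{where } z=8yQ\,T(y)^{1/(8r)}.$$
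Choose $K=\kappa(z)$. Then $T(z)M_K=z^K$, so $|D^K\Delta|_I\le(CQ^2z)^K$. For large $Q$ we have $2r\le K\le z$, and \eqref{e:gorny} gives, for $j\le r$,
$$|D^j\Delta|_I\le C\,(Qz)^{2r}\Bigl(\frac Q{T(y)}\Bigr)^{1/2}\le C\,Q^{6r+1}\,T(y)^{-1/4}.$$
This is summable in $Q$, since $T$ grows faster than every power. Hence $\xi$ is $\CC^r$ on $I$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For each $r$, we have $A^{\kappa(Aq)}\le T(A^2q)\le T\bigl(T(A'q)^{1/(8r)}\bigr)$ for all $q$ if $A'$ is large. So $\xi$ is smooth by the previous proof. It remains to show that $R_j=O(\mu_j)$.

\medskip\noindent\emph{Step 1: an estimate with loss of derivatives.} We claim that, for all $j\ge2$ and $k\ge1$,
\begin{equation}\label{e:loss}
|D^j\xi|_I\le(CS)^jM_{j+m},\qquad\text{where } S=\max(1,R_k/\mu_j),\quad m=\lceil2j/k\rceil .
\end{equation}
Until $\eps$ is fixed, constants depend only on $A$ and $H$.

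Order lexicographically the pairs $(Q,n)$ with $\kappa(AQ)\le n\le\kappa(2AQ)$. The successor of $(Q,n)$ is $(Q,n+1)$ or $(2Q,n)$. Consider one such pair and put $y=AQ$. By \eqref{e:dc}, $Q\le H^{2n}$. So at most $C^n$ pairs have a given $n$, and the first factor in \eqref{e:cost} is at most $2^nQA^n\le C^n$. Since $(2y)^i/M_i$ is nondecreasing for $i\le\kappa(2y)$, we also have $M_n\le(2y)^n/T(y)$.

By \eqref{e:error}, $|\xi-X_{Q,n}|_I\le Q\eps^n/T(y)$, so our sequence converges uniformly to $\xi$. Let $\Delta$ be the difference between $X_{Q,n}$ and the next term. For $n\ge j$, we obtain
$$|\Delta|_I\le\frac{(C\eps)^n}{T(y)},\qquad|D^n\Delta|_I+|D^nX_{Q,n}|_I\le\frac{(C'yQ^{2/k}S)^n}{T(y)}.$$
As $n\le2y$, we may apply \eqref{e:gorny} with $K=n$, taking $C'\ge2C$. Since $(n/j)^j\le e^n$ and $y^jQ^{2j/k}\le y^{j+m}\le T(y)M_{j+m}$, we get
$$|D^j\Delta|_I\le C^n\eps^{n-j}S^jM_{j+m}.$$
For large $j$, there is a pair with $n=j$, and it satisfies $|D^jX_{Q,j}|_I\le(CS)^jM_{j+m}$. Adding all the subsequent differences gives
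$$|D^j\xi|_I\le S^jM_{j+m}\sum_{n\ge j}C^n\eps^{n-j}.$$
We now fix $\eps=1/(2C)$. This proves \eqref{e:loss} for large $j$, and hence for all $j\ge2$ with a larger constant. Below, constants may depend on everything except $j$ and $k$.

\medskip\noindent\emph{Step 2: a recursive inequality.} Let $b_j=(|D^j\xi|_I/j!)^{1/j}$. For $k\le j$, we have $m\le\min(2j,3j/k)$, so $M_{j+m}\le M_j\rho_{3j}^{3j/k}$. Thus \eqref{e:loss} gives
$$b_j\le C\rho_{3j}^{3/k}\max(\nu_j,R_k).$$
For $k>j$, this follows from the case $k=j$, since $\rho_{3j}^{3/j}\le H^9$. Taking $k=1$ shows that $b_j\le C^j$, whence $b_j^{j/(j-1)}\le Cb_j$. By Lemma~\ref{l:jets}(c), $R_j\le C\max_{2\le i\le j}b_i$, and therefore
\begin{equation}\label{e:rec1}
R_j\le C\rho_{3j}^{3/k}\max(\nu_j,R_k)\qquad(j,k\ge1).
\end{equation}
In particular, $R_j\le e^{cj}$ for some $c>0$.

For $j\ge6$, let $j'=\lfloor j/6\rfloor$. Then $\rho_{3j}^{3/j'}$ is bounded, and $\rho_{3j'}^{j/2}\le M_j\le(j\nu_j)^j$. Applying \eqref{e:rec1} to $(j,j')$ and then to $(j',k)$, we get
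\begin{equation}\label{e:rec2}
R_j\le C(j\nu_j)^{6/k}\max(\nu_j,R_k)\qquad(j\ge6,\ k\ge1).
\end{equation}

\medskip\noindent\emph{Step 3: removing the loss.} For large $j$, put
$$k_1=\min\bigl(j,\lceil\log(j\nu_j)\rceil\bigr),\qquad k_2=\lfloor c^{-1}\log\nu_j\rfloor .$$
Then $R_j\le C\max(\nu_j,R_{k_1})$, trivially if $k_1=j$ and by \eqref{e:rec2} otherwise. By \eqref{e:nqa}, $k_1\le\nu_j$ for large $j$. Also $\nu_{k_1}\le\nu_j$ and $R_{k_2}\le e^{ck_2}\le\nu_j$. A second use of \eqref{e:rec2} gives
$$R_{k_1}\le C\,\nu_j^{12/k_2}\,\nu_j\le C\nu_j .$$
Hence $R_j\le C\nu_j\le C\mu_j$. This ends the proof of Proposition~\ref{p:rigid}.
\end{proof}

\section*{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{t:smooth} and \ref{t:class}]
Assume (a). Let $E_n$ be the set of $t\in\ZZ^M_f\cap[0,1]$ such that $|D^kf^{\pm t}|\le n^{k+1}M_k$ on $[0,1]$ for all $k$. These sets increase to $\ZZ^M_f\cap[0,1]$, and they contain $1$ for large $n$. In Theorem~\ref{t:smooth}, fix a finite $r$ with $\ZZ^r_f\ne\R$ and put $\eta=1/(8r)$.

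For large $n$, apply the relevant part of Proposition~\ref{p:rigid} to $E_n$, with $A=L=n$. Its conclusion fails, so there is an integer $q_n$ with $\|q_nt\|<\vartheta(q_n)$ for all $t\in E_n$. Modulo $1$, each element of $E$ lies in $E_n$ for all large $n$. This is (b).

Conversely, assume (b). Given any sequence $A_n\ge1$, we can pass to a subsequence of $(q_n)$ so that (b) holds with $A_n$ in place of the parameter $n$.

For Theorem~\ref{t:smooth}, choose $A_n\ge na_n$ so large that $T(y)^{\eta/3}\ge y$ for $y\ge A_n$. Apply Proposition~\ref{p:field} with $\lambda_n=T(A_nq_n)^{\eta/3}$. Then $a_n\lambda_n^2q_n\le\lambda_n^3=T(A_nq_n)^\eta$, so $E\subset\ZZ^M_f$ by (i). If $(r-1)\eta\ge3$, then $\lambda_n^{r-1}\ge T(A_nq_n)\ge nT(a_nq_n)$, so $\ZZ^r_f\ne\R$ by (ii). For $\eta=3$, this applies to $r=2$.

For Theorem~\ref{t:class}, take $A_n=a_n^9$ and $\lambda_n=a_n^4$. By \eqref{e:T},
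$$T(a_nq_n)/T(a_n^9q_n)\ge A_n^{-\kappa(A_nq_n)},$$
and we conclude by (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
If $\CC^M$ is quasianalytic and $f$ is a $\CC^M$ contraction, then $f-\id$ is not flat at $0$, so $\ZZ^\infty_f=\R$ by Takens' theorem.

Otherwise, let $q_1=1$ and choose for $q_{n+1}$ a multiple of $(n+2)q_n$ larger than $2q_nT\bigl(T(nq_n)^3\bigr)$. Let $E$ consist of $\Q$ and of the Cantor set of all sums $\sum_i\epsilon_i/q_i$ with $\epsilon_i\in\{0,1\}$. Each $t\in E$ satisfies $\|q_nt\|\le2q_n/q_{n+1}$ for large $n$. So condition (b) of Theorem~\ref{t:smooth} holds with $\eta=3$. The contraction obtained above from Proposition~\ref{p:field} is analytic on $\R_+^*$, and it satisfies $E\subset\ZZ^M_f\subset\ZZ^r_f\subset\ZZ^2_f\ne\R$ for $2\le r\le\infty$.
\end{proof}

\begin{proof}[Proof of the corollary]
For $M_k=k!^s$, we have $\kappa(y)=\lfloor y^{1/s}\rfloor$ and $\log T(y)\sim sy^{1/s}$. Hence $\log\log T\bigl(T(y)^\eta\bigr)\sim\eta y^{1/s}$. Take $E=\{\alpha\}$. Condition (b) of Theorem~\ref{t:class} says that $q^{-1/s}\log(1/\|q\alpha\|)$ is unbounded. Condition (b) of Theorem~\ref{t:smooth}, whatever the value of $\eta$, says that $q^{-1/s}\log\log(3/\|q\alpha\|)$ is unbounded. In particular, one may take $\eta=3$.
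\end{proof}

\end{document}
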